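# A short proof of Ermakov's compactness theorem for uniformly consistent tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ermakov proved that a bounded convex set of signals surrounding the origin can be tested against zero, after a shrinking ball is removed, if and only if it is relatively compact. We give a one-page, self-contained proof in which a single convex combination replaces the geometric part of the earlier proofs. The argument needs a weaker hypothesis and also covers density testing and linear inverse problems. An independent supplement gives short proofs of Ermakov's consistency criteria for quadratic and Cramér–von Mises tests.

## 1. Introduction

We observe
$$y_j=\theta_j+\sigma n^{-1/2}\xi_j,\qquad j\ge1,$$
where $\theta\in\ell^2$ and the $\xi_j$ are independent standard normal variables. A test is a measurable function of the data with values in $[0,1]$.

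Call $U\subset\ell^2$ **testable** if there are positive numbers $\rho_n\to0$ and tests $K_n$ such that
$$\limsup_{n\to\infty}\Big(E_0K_n+\sup_{\theta\in U,\ \|\theta\|\ge\rho_n}E_\theta(1-K_n)\Big)<1. \tag{1}$$
A supremum over the empty set is $0$. The following is Theorem 3.1 of [3].

**Compactness theorem (Ermakov).** *Let $U\subset\ell^2$ be bounded and convex. Suppose that $0$ is an inner point of $U$: for every $x\in\ell^2$ there is $\lambda>0$ with $\pm\lambda x\in U$. Then $U$ is testable if and only if it is relatively compact.*

### Earlier results and proofs

Ibragimov and Khasminskii [5] showed that a ball is not testable. Building on Le Cam and Schwartz [8], Ermakov [1, Theorem 5.3] proved that two bounded sets of signals can be distinguished exactly when their weak closures are disjoint. He obtained the compactness theorem for centrally symmetric sets in [2], and in the form above in [3]. The two proofs of the non-symmetric case known to me both quote the criterion of [1] and then carry out a geometric construction.

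- The proof in [3] builds an orthogonal sequence by successive maximization and settles the symmetric case by a covering argument. It reaches the general case by symmetrization and an estimate of angles. Sufficiency is quoted from estimation theory.
- The later proof in [4], which also treats $L^p$ norms, builds nested intersections of half-spaces and bounds Kolmogorov widths by similar triangles.

### The result

We replace the inner-point hypothesis by a condition on the norm closure $\overline U$:

**(R)** For every $x\in\overline U$ there is $\lambda>0$ with $-\lambda x\in\overline U$.

The hypothesis of [3] implies (R). So does the central symmetry assumed in [2]. For closed sets, (R) is the hypothesis of [4]. The weakening matters: by Baire's theorem, the literal hypothesis of [3] forces $\overline U$ to contain a ball, whereas (R) also admits compact sets such as Sobolev ellipsoids.

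**Theorem 1.** *Let $U\subset\ell^2$ be bounded, and consider three statements.*

- **(T)** *$U$ is testable.*
- **(W)** *Every sequence in $U$ that tends to $0$ weakly tends to $0$ in norm.*
- **(C)** *$U$ is relatively compact.*

*Then (C) ⇒ (W) ⇔ (T). If $U$ is convex and satisfies (R), all three are equivalent. Under (W), both error terms in (1) can be made at most $\sigma^2n^{-1/2}$, using tests that do not depend on $U$.*

By the last sentence, the theorem is unchanged if testability requires both errors to tend to zero. It is also unchanged if a limiting level $\alpha\in(0,1)$ is prescribed, as in [3]: replace $K_n$ by $\alpha+(1-\alpha)K_n$.

### What is new

The main contribution is the proof. Step 2 below replaces all the geometric constructions described above. The equivalence (T) ⇔ (W) is in substance a case of the criterion in [1], but we prove it directly, so no theorem on testing or estimation is quoted. We use only the Gaussian likelihood ratio and two textbook facts: bounded sequences have weakly convergent subsequences, and closed convex sets are weakly closed.

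Section 3 gives the companion Theorems 3.2 and 3.3 of [3]. Section 4 shows that the closure in (R) cannot be omitted. Section 5 is independent of the rest.

## 2. Proof of Theorem 1

We write $\rightharpoonup$ for weak convergence.

**Lemma 2.** *Fix $n$ and a test $K$. If $u_k\rightharpoonup0$, then $E_{u_k}K\to E_0K$.*

*Proof.* Put $\tau=n/\sigma^2$. The likelihood ratios
$$L_u=\frac{dP_u}{dP_0}=\exp\Big(\tau\sum_ju_jy_j-\frac\tau2\|u\|^2\Big)$$
satisfy $E_0[L_uL_v]=e^{\tau\langle u,v\rangle}$. Since $(u_k)$ is bounded, $(L_{u_k})$ is bounded in $L^2(P_0)$. The same identity gives
$$E_0[(L_{u_k}-L_0)G]\to0$$
whenever $G=L_v$. By boundedness, this extends to every $G$ in the closed span of the $L_v$. For $G$ orthogonal to that span, the left side is zero. So it holds for all $G\in L^2(P_0)$, and we take $G=K$. ∎

**Step 1: (T) ⇒ (W).** Let $u_k\in U$ and $u_k\rightharpoonup0$. Fix a large $n$. By (1), there is $\delta>0$ such that $E_\theta K_n\ge E_0K_n+\delta$ for all $\theta\in U$ with $\|\theta\|\ge\rho_n$. Lemma 2 therefore forces $\|u_k\|<\rho_n$ for all large $k$. Since $\rho_n\to0$, we get $\|u_k\|\to0$.

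**Step 2: (W) ⇒ (C), for convex $U$ satisfying (R).** Take any sequence $x_k\in U$ and pass to a subsequence with $x_k\rightharpoonup x$. Then $x\in\overline U$. By (R), there are $\lambda>0$ and $v_k\in U$ with $v_k\to-\lambda x$ in norm. (Under Ermakov's hypothesis, simply take $v_k=-\lambda x$.) The points
$$u_k=\frac{\lambda x_k+v_k}{1+\lambda}$$
lie in $U$ and tend to $0$ weakly. By (W), they tend to $0$ in norm. Hence $x_k\to x$ in norm.

**Step 3: (C) ⇒ (W).** A weakly null sequence has no norm limit point other than $0$. In a relatively compact set, it therefore converges to $0$ in norm.

**Step 4: (W) ⇒ (T).** Put $|z|_*^2=\sum_j2^{-j}z_j^2$ and
$$K_n=\mathbf 1\{|y|_*\ge n^{-1/4}\}.$$
Since $E_\theta|y-\theta|_*^2=\sigma^2/n$, Markov's inequality gives
$$P_\theta\big(|y-\theta|_*\ge n^{-1/4}\big)\le\sigma^2n^{-1/2}.$$
So $K_n$ errs with probability at most $\sigma^2n^{-1/2}$, both at $\theta=0$ and at every $\theta$ with $|\theta|_*\ge2n^{-1/4}$. The latter include all $\theta\in U$ with $\|\theta\|\ge\rho_n$, where
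$$\rho_n=\frac1n+\sup\{\|\theta\|:\theta\in U,\ |\theta|_*<2n^{-1/4}\}.$$
A sequence in $U$ along which $|\cdot|_*\to0$ is bounded and tends to $0$ in each coordinate. It is therefore weakly null, and by (W) it tends to $0$ in norm. Hence $\rho_n\to0$. ∎

*Attribution.* The identity for $E_0[L_uL_v]$ is the usual starting point of second-moment lower bounds [6]. Lemma 2 is a qualitative relative of Janssen's theorem on flat power functions [7]. Convex combinations like the one in Step 2 are familiar from the study of points of weak-to-norm continuity in Banach spaces; compare [9].

## 3. Inverse problems and densities

Consider two further models, each with its parameter in a reflexive Banach space $X$. Testability and (R) are defined using the norm of $X$.

**Indirect observations.** We observe $y_j=(B\theta)_j+n^{-1/2}\xi_j$, where $B:X\to\ell^2$ is linear, bounded and injective. Here $n$ need not be an integer.

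This includes the model $y=A\theta+\epsilon\xi$ of [3, Theorem 3.3]. There $A$ and the noise covariance $R$ are injective, and $B=R^{-1/2}A$ is bounded. One expands $y$ in an eigenbasis of $R$, divides each coordinate by the square root of its eigenvalue, and puts $n=\epsilon^{-2}$. It also includes white noise with signals in $L^p(0,1)$, $2\le p<\infty$, where $B$ is the inclusion into $L^2$.

**Densities.** We observe $n$ independent variables with density $1+\theta$ with respect to a probability measure $P$. Here $X=L^p(P)$ with $1<p<\infty$, and $1+\theta$ is a density for every $\theta\in U$. The case $p=2$ is the setting of [3, Theorem 3.2].

**Theorem 3.** *In either model, a bounded convex set $U$ satisfying (R) is testable if and only if it is relatively compact.*

*Proof.* For necessity, Steps 1 and 2 apply verbatim once Lemma 2 is checked. For indirect observations, apply that lemma to $Bu_k\rightharpoonup0$.

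For densities, the likelihood ratios $\prod_{i\le n}(1+u_k(s_i))$ are bounded in $L^p(P^n)$. Their integrals over a rectangle $A_1\times\dots\times A_n$ are
$$\prod_{i\le n}\Big(P(A_i)+\int_{A_i}u_k\,dP\Big)\longrightarrow\prod_{i\le n}P(A_i).$$
Indicators of rectangles span a dense subspace of $L^{p/(p-1)}(P^n)$. So the likelihood ratios tend weakly to $1$, which gives Lemma 2.

For sufficiency, note that both models have a separating family of functionals $g\in X^*$ with estimators $\hat g$ of mean squared error at most $1/n$:

- for indirect observations, $g(\theta)=(B\theta)_j$ and $\hat g=y_j$;
- for densities, $g(\theta)=\int_A\theta\,dP$, and $\hat g$ is the empirical frequency of $A$ minus $P(A)$.

Both families are bounded in $X^*$. Suppose $\overline U$ is compact. Countably many of the open sets $\{g\ne0\}$ cover the separable metric space $\overline U\setminus\{0\}$, say those of $g_1,g_2,\dots$. Run Step 4 with $(\hat g_j)$ in place of $y$ and with $|\theta|_*^2=\sum_j2^{-j}g_j(\theta)^2$. A sequence in $U$ along which $|\cdot|_*\to0$ has no norm limit point other than $0$. By compactness it tends to $0$, so again $\rho_n\to0$. ∎

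## 4. The closure in (R) is needed

Let $e_j$ be the standard basis of $\ell^2$. Put $w_j=e_1+e_j$ for $j\ge2$, and
$$U=\operatorname{conv}\{w_j,\ -w_j/j:\ j\ge2\}.$$
This set is bounded and convex, and it contains $0$. If $x\in U$ is a convex combination of generators with indices at most $N$, then $-x/N\in U$. Thus (R) holds with $U$ in place of $\overline U$. The set is not relatively compact, because $\|w_i-w_j\|=\sqrt2$ for $i\ne j$.

Nevertheless, $U$ is testable. Write $\theta\in U$ as $\sum_j(a_j-b_j/j)w_j$, with $a_j,b_j\ge0$ and $\sum_j(a_j+b_j)=1$. Then $\theta_1=\sum_{j\ge2}\theta_j$, and the negative parts satisfy $\theta_j^-\le b_j/j$ for $j\ge2$. For every $m\ge1$,
$$\|\theta\|\le\sum_{j\ge1}|\theta_j|=|\theta_1|+\theta_1+2\sum_{j\ge2}\theta_j^-\le2\sum_{j\le m}|\theta_j|+\frac2m .$$
This gives (W), and hence (T).

The April 2023 arXiv text of [4] states its Theorem 2.4 under the condition without closures, and does not assume that $U$ is closed. The example shows that an additional assumption, such as closedness or (R), is needed there. It does not affect the statements in [2] or [3].

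## 5. Supplement: criteria for particular tests

The paper [3] also characterizes the alternatives detected by particular tests. We prove its Theorems 4.1, 4.2, 7.1 and 8.3 from the classical Poisson representation of the noncentral $\chi^2$ law. This avoids the Hungarian construction, Anderson's inequality and the asymptotic minimax theorem used for them in [3]. We do not reprove the remaining results of [3], such as those on maxisets, kernel tests and $\chi^2$ tests.

For summable weights $\lambda_j>0$ and $h\in\ell^2$, put
$$Q_h=\sum_j(\sqrt{\lambda_j}\,\xi_j+h_j)^2,\qquad\Lambda=\max_j\lambda_j .$$

**Lemma 4.** *$Q_h$ has the law of $Q_0+W$, where $W\ge0$ is independent of $Q_0$ and $EW=\|h\|^2$. If $\|h\|^2\ge a>0$, then for every $x$,*
$$P(Q_h>x)-P(Q_0>x)\ge\frac{a}{a+16\Lambda}\,P(x-a/2<Q_0\le x). \tag{2}$$

*Proof.* For $t\ge0$,
$$Ee^{-t(\sqrt{\lambda_j}\xi_j+h_j)^2}=Ee^{-t\lambda_j\xi_j^2}\cdot\exp\Big(-\frac{th_j^2}{1+2t\lambda_j}\Big).$$
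The last factor is the Laplace transform of a sum $W_j$ of a Poisson$(h_j^2/(2\lambda_j))$ number of independent exponential variables of mean $2\lambda_j$. This sum has mean $h_j^2$ and variance $4\lambda_jh_j^2$. Take the $W_j$ independent and put $W=\sum_jW_j$.

With $d=\|h\|^2$, we have $EW=d$ and $\operatorname{Var}W\le4\Lambda d$. The one-sided Chebyshev inequality gives
$$P(W>d/2)\ge\frac d{d+16\Lambda}\ge\frac a{a+16\Lambda}.$$
The left side of (2) equals $P(x-W<Q_0\le x)$, so independence finishes the proof. ∎

The variable $Q_0$ has no atoms and gives positive mass to every open subinterval of $(0,\infty)$. Indeed, its first term has a positive density there, and the independent remainder is arbitrarily small with positive probability. So the right side of (2) is positive for $x>0$. Hence a test $\{Q_h>x\}$ of level $\alpha\in(0,1)$ has power uniformly greater than $\alpha$ on $\{\|h\|^2\ge a\}$. This is [3, Theorem 8.3], with an explicit gap.

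Below, tests reject when a given statistic exceeds a threshold $x_n$. Following [3], a sequence of alternatives is *consistent* if the lower limit of the power exceeds $\alpha$ whenever the size tends to $\alpha\in(0,1)$. It is *inconsistent* if the upper limit of power minus size is at most $0$ for all choices of thresholds.

### Quadratic tests

In the model of Section 1, consider the statistic $\sum_jw_{nj}y_j^2$. Fix $0<r<1/2$. Assumptions A1–A5 of [3] say that $w_{nj}$ decreases in $j$, and they provide integers $k_n$, an exponent $\gamma>1$ and constants $b(c)>0$ with the following properties. Writing $w_n=w_{n,k_n}$,
$$\sum_jw_{nj}^2\asymp n^{-2},\qquad\sum_jw_{nj}\asymp n^{-2r},\qquad w_{n1}\le Cw_n,$$
$$b(c)\,w_n\le w_{n,\lfloor ck_n\rfloor}\le Cc^{-\gamma}w_n\qquad(c>1).$$

**Corollary 5** ([3, Theorems 4.1 and 4.2]). *Let $\|\theta_n\|\asymp n^{-r}$ and $M_n(c)=n^{2r}\sum_{j<ck_n}\theta_{nj}^2$. The alternatives $\theta_n$ are consistent if and only if $\liminf M_n(c)>0$ for some $c$. They are inconsistent if and only if $M_n(c)\to0$ for every $c$.*

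*Proof.* Summing the bounds on the weights gives $\sum_jw_{nj}\asymp k_nw_n$ and $\sum_jw_{nj}^2\asymp k_nw_n^2$. Thus $w_n\asymp n^{2r-2}$. The statistic multiplied by $n^2$ is $Q_h$, with
$$\lambda_j=\sigma^2nw_{nj},\qquad\|h\|^2=d_n:=n^2\sum_jw_{nj}\theta_{nj}^2 .$$
Here $\sum_j\lambda_j^2\asymp1$ and $\Lambda\to0$. So $\operatorname{Var}Q_0\asymp1$, and the standardized $Q_0$ is asymptotically normal by Lyapunov's theorem.

If $\liminf d_n>0$, then (2) gives consistency. If $d_n\to0$, then $W\to0$ in probability, which gives inconsistency. Passing to subsequences proves both converses.

Finally, splitting the sum for $d_n$ at $ck_n$ gives
$$b'(c)M_n(c)\le d_n\le C'\big(M_n(c)+c^{-\gamma}\big)\qquad(c>1),$$
with $b'(c)>0$ and $C'$ independent of $c$ and $n$. Both claims follow. ∎

### The Cramér–von Mises test

Let $\hat F_n$ be the empirical distribution function of $n$ observations from a distribution function $F_n$ on $(0,1)$. With $F_0(t)=t$ and norms in $L^2(0,1)$, put
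$$\omega_n^2=n\|\hat F_n-F_0\|^2,\qquad d_n=n\|F_n-F_0\|^2 .$$

**Corollary 6** ([3, Theorem 7.1]). *For tests of $F_0$ based on $\omega_n^2$:*

1. *Both error probabilities can be made to tend to $0$ if and only if $d_n\to\infty$.*
2. *If the size tends to $\alpha\in(0,1)$ and $a>0$, the infimum of the power over $\{F_n:d_n\ge a\}$ has lower limit greater than $\alpha$.*
3. *The alternatives are inconsistent if and only if $d_n\to0$.*

*Proof.* By the quantile transformation, $\omega_n=\|Z_n\circ F_n+h_n\|$, where $Z_n$ is the uniform empirical process and $h_n=\sqrt n(F_n-F_0)$. Since $E\|Z_n\circ F_n\|^2\le1/4$,
$$\omega_n=\sqrt{d_n}+O_P(1). \tag{3}$$

Suppose $d_n$ is bounded. Then
$$E\|Z_n\circ F_n-Z_n\|^2\le\int_0^1|F_n-F_0|\to0.$$
By Donsker's theorem, $Z_n\circ F_n$ converges in law in $L^2$ to a Brownian bridge $Z$. Realizing this convergence almost surely gives $\omega_n^2-\|Z+h_n\|^2\to0$. In the sine basis, $\|Z+h_n\|^2$ is $Q_{h_n}$ with $\lambda_j=(\pi j)^{-2}$. By Lemma 4, the distribution functions of the $Q_h$ are averages of translates of that of $Q_0$, so they are uniformly equicontinuous. Therefore
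$$\sup_x\big|P(\omega_n^2>x)-P(Q_{h_n}>x)\big|\to0. \tag{4}$$

For statement 2, applying (4) under the null shows that the thresholds converge to some $x_\alpha\in(0,\infty)$. Take any alternatives with $d_n\ge a$. Along a subsequence where $d_n\to\infty$, the power tends to $1$ by (3). Along one where $d_n$ is bounded, (4) bounds its lower limit below by $\alpha$ plus the right side of (2) at $x_\alpha$. That gap is positive and does not depend on the alternatives.

For statement 3, if $d_n\to0$, use (4) and the fact that $W\to0$ in probability. The converse follows from statement 2 along a subsequence.

For statement 1, if $d_n\to\infty$, the threshold $d_n/4$ works by (3). Conversely, size tending to $0$ forces the thresholds to infinity, by (4) under the null. By (3), the power then tends to $0$ along any subsequence where $d_n$ is bounded. ∎

## References

1. M. Ermakov, On consistent hypothesis testing, *J. Math. Sci.* 225 (2017), 751–769. arXiv:1403.6296.
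2. M. Ermakov, On consistency and inconsistency of nonparametric tests, arXiv:1807.09076.
3. M. Ermakov, On uniform consistency of nonparametric tests I, arXiv:2003.05619.
4. M. Ermakov, On uniformly consistent tests, arXiv:2303.00680. See also *Zap. Nauchn. Sem. POMI* 526 (2023), 78–89, where the density result is stated for $p>1$.
5. I. A. Ibragimov and R. Z. Khasminskii, On the estimation of an infinite-dimensional parameter in Gaussian white noise, *Dokl. Akad. Nauk SSSR* 236 (1977), 1053–1055.
6. Yu. I. Ingster and I. A. Suslina, *Nonparametric Goodness-of-Fit Testing under Gaussian Models*, Lecture Notes in Statistics 169, Springer.
7. A. Janssen, Global power functions of goodness of fit tests, *Ann. Statist.* 28 (2000), 239–253.
8. L. Le Cam and L. Schwartz, A necessary and sufficient condition for the existence of consistent estimates, *Ann. Math. Statist.* 31 (1960), 140–150.
9. B.-L. Lin, P.-K. Lin and S. L. Troyanski, Characterizations of denting points, *Proc. Amer. Math. Soc.* 102 (1988), 526–528.
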